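\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\numberwithin{equation}{section}

\providecommand\ufootnote[1]{{\let\thefootnote\relax\footnote[0]{#1}}}

\newcommand{\cb}{\mathbb C}
\newcommand{\rb}{\mathbb R}
\newcommand{\ci}{{\mathcal C}^\infty}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\ol\partial}

\begin{document}

\title{On non-Hausdorff Dolbeault cohomology in $\cb^2$\\ and the Bochner--Martinelli form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\ufootnote{\hskip-0.6cm {\it A.M.S. Classification}~: 32C35, 32W05, 32A26.\newline
{\it Key words}~: Closed range, Dolbeault cohomology, Bochner--Martinelli form.}

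\section{Introduction}

Let $D$ be a bounded open subset of $\cb^2$. The Dolbeault group $H^{0,1}(D)$ and its $L^2$ analogue $H^{0,1}_{L^2}(D)$ are Hausdorff exactly when $\opa$, acting on functions, has closed range in the corresponding space of $(0,1)$-forms. Both groups are zero if $D$ is pseudoconvex (see \cite{Ho}). Non-Hausdorff Dolbeault groups go back to Serre \cite{Se}, and Trapani \cite{Tr} proved that $H^{0,1}(D)$ is never Hausdorff if $D$ has connected complement and is not pseudoconvex. Laurent-Thi\'ebaut and Shaw (\cite{LS}, Theorem 3.4) recovered this result and proved that, when the boundary is also Lipschitz, $H^{0,1}_{L^2}(D)$ is not Hausdorff either. Their duality method was later developed for $L^p$ spaces in \cite{La} and for domains with holes in \cite{CLS} and \cite{FLS}.

In this paper we give a short direct proof of both parts of the theorem of Laurent-Thi\'ebaut and Shaw. Their proof of the $L^2$ part shows that \emph{every} $\opa$-closed form in $L^2_{0,1}(D)$ is a limit of exact forms. It combines the duality between the maximal and minimal realizations of $\opa$, the solution of $\opa$ with compact support, and a regularization at the Lipschitz boundary based on Friedrichs' lemma. It then quotes the characterization of pseudoconvexity by the vanishing of $L^2$ cohomology. Our observation is that it is enough to approximate \emph{one} form, the Bochner--Martinelli form with a suitable pole outside $\ol D$, and that this can be done on a whole neighborhood of $\ol D$ by moving the pole. None of the four results just listed is then needed, and no analysis takes place at the boundary.

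Section 2 contains two lemmas: the Bochner--Martinelli form is a limit of exact forms if its pole can be joined to infinity, and it is not exact if holomorphic functions extend to its pole. In section 3 we deduce the theorem (see Theorem \ref{main}). The Lipschitz condition enters only through a topological consequence, so that a continuous boundary is enough.

Section 4 is not needed for the proof. There we note that the same form works in the other usual function spaces, and that some condition on the boundary is necessary in the $L^2$ case. The results of \cite{LS} on general manifolds and on annuli are not considered here.

\section{The Bochner--Martinelli form}

For an open set $\Omega\subset\cb^2$, the spaces $\ci(\Omega)$ and $\ci_{0,1}(\Omega)$ of smooth functions and smooth $(0,1)$-forms carry the Fr\'echet topology of locally uniform convergence of all derivatives. The operator $\opa:L^2(\Omega)\to L^2_{0,1}(\Omega)$ is the maximal one: its domain consists of all $u\in L^2(\Omega)$ such that $\opa u$, taken in the sense of distributions, is square integrable.

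\begin{defin}
Let $a\in\cb^2$ and write $w=z-a$. The \emph{Bochner--Martinelli form with pole $a$} is the smooth $(0,1)$-form on $\cb^2\setminus\{a\}$ given by
$$\omega_a=\frac{\ol w_1\,d\ol z_2-\ol w_2\,d\ol z_1}{|w|^4}.$$
\end{defin}

Since $\opa|w|^2=w_1\,d\ol z_1+w_2\,d\ol z_2$, the quotient rule gives
\begin{equation}\label{id}
\opa\Big(\frac{\ol w_1}{|w|^2}\Big)=-w_2\,\omega_a,\qquad
\opa\Big(\frac{\ol w_2}{|w|^2}\Big)=w_1\,\omega_a.
\end{equation}
Moreover $\ol w_j/|w|^4=\frac{\pa}{\pa a_j}|z-a|^{-2}$, and $|x|^{-2}$ is harmonic on $\rb^4\setminus\{0\}$. The coefficients of $\omega_a(z)$ are therefore harmonic functions of $a$ for $a\neq z$.

\begin{lem}\label{approx}
Let $\Omega\subset\cb^2$ be an open set whose complement is connected and unbounded, and let $a\notin\Omega$. Then there are functions $u_\nu\in\ci(\Omega)$ such that $\opa u_\nu\to\omega_a$ in $\ci_{0,1}(\Omega)$.
\end{lem}

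\begin{proof}
Let $T$ be a continuous linear functional on $\ci_{0,1}(\Omega)$ which vanishes on $\opa\ci(\Omega)$. By the Hahn--Banach theorem it suffices to show that $T(\omega_a)=0$. The functional $T$ is a pair of distributions supported in a compact set $K\subset\Omega$, so it acts on any form which is smooth near $K$. Put
$$h(b)=T(\omega_b),\qquad b\in\cb^2\setminus K.$$
Differentiation under $T$ shows that $h$ is harmonic.

Suppose $|b_1|>\max_K|z_1|$ and write $w=z-b$. The function $\ol w_2/(w_1|w|^2)$ is smooth near $K$, and after multiplication by a cutoff equal to $1$ near $K$ it gives a function $v\in\ci(\Omega)$. By \eqref{id} we have $\opa v=\omega_b$ near $K$, so $h(b)=T(\opa v)=0$. Being real analytic, $h$ vanishes on the whole unbounded component of $\cb^2\setminus K$. This component contains the connected unbounded set $\cb^2\setminus\Omega$, and hence the point $a$.
\end{proof}

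This argument is modeled on the Hahn--Banach proof of Runge's theorem (see \cite{Ho}, section 1.3). Approximation of general $\opa$-closed $(n,n-1)$-forms on smoothly bounded domains with connected complement is due to Weinstock \cite{We}. The function $h$ is an explicit counterpart of the compactly supported solution in Lemma 3.1 of \cite{LS}, where connectedness is also used through analytic continuation.

\medskip
About pseudoconvexity we need only the elementary half of the Levi problem: a domain of holomorphy is pseudoconvex (\cite{Ho}, Definition 2.5.1 and Theorem 2.6.5). Explicitly, if an open set $D$ is not pseudoconvex, there are open sets $U$ and $V$ with the following property.
\begin{itemize}
\item[$(*)$] $V$ is connected, $V\not\subset D$, $\emptyset\neq U\subset D\cap V$, and every holomorphic function on $D$ agrees on $U$ with a holomorphic function on $V$.
\end{itemize}

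\begin{lem}\label{nonexact}
Let $D$, $U$, $V$ be open subsets of $\cb^2$ satisfying $(*)$, and let $a\in V\setminus D$. Then no distribution $u$ on $D$ satisfies $\opa u=\omega_a$.
\end{lem}

\begin{proof}
Suppose $u$ is a solution. With $w=z-a$, set
$$f_1=\frac{\ol w_1}{|w|^2}+w_2u,\qquad f_2=\frac{\ol w_2}{|w|^2}-w_1u.$$
By \eqref{id} we have $\opa f_1=\opa f_2=0$, so $f_1$ and $f_2$ are holomorphic functions on $D$ by Weyl's lemma. They satisfy $w_1f_1+w_2f_2=1$. Let $F_1$ and $F_2$ be the holomorphic functions on $V$ which agree with them on $U$. By the identity theorem $w_1F_1+w_2F_2=1$ on $V$. At $z=a$ this reads $0=1$.
\end{proof}

Testing pseudoconvexity with forms of Bochner--Martinelli type is a classical idea. It is used by Laufer \cite{Lau} and, for $L^2$ cohomology, by Fu \cite{Fu1}, \cite{Fu2}. A two-dimensional version close to Lemma \ref{nonexact} can be found in section 2 of \cite{CLS}. The construction of $f_1$ and $f_2$ is the usual Koszul correction (see \cite{Ho2}).

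\section{Non-closed range on domains with connected complement}

In this section $D$ is a bounded open subset of $\cb^2$, not necessarily connected, and $G$ is the unbounded component of $\cb^2\setminus\ol D$. The boundary of $D$ is called \emph{continuous} (resp. \emph{Lipschitz}) if near each boundary point, in suitable real affine coordinates $(x,t)\in\rb^3\times\rb$ centered at that point, $D$ is given by $t<\varphi(x)$ with $\varphi$ continuous (resp. Lipschitz).

\begin{lem}\label{top}
If $\cb^2\setminus D$ is connected and the boundary of $D$ is continuous, then $\ol G=\cb^2\setminus D$.
\end{lem}

\begin{proof}
Each point $p\notin D$ has an open neighborhood $N$ such that $N\setminus\ol D$ is connected and dense in $N\setminus D$. Indeed, take a small ball if $p\notin\ol D$, and $\{|x|<r,\ |t-\varphi(x)|<r\}$ with $r$ small if $p\in\pa D$. If $p\in\ol G$, then $N\setminus\ol D$ meets $G$ and so lies in $G$, whence $N\setminus D\subset\ol G$. Thus $\ol G$ is a non-empty, open and closed subset of the connected space $\cb^2\setminus D$.
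\end{proof}

\begin{thm}\label{main}
Let $D\subset\cb^2$ be a bounded open set which has connected complement and is not pseudoconvex.

(i) The range of $\opa:\ci(D)\to\ci_{0,1}(D)$ is not closed.

(ii) If the boundary of $D$ is Lipschitz, or more generally if $\ol G=\cb^2\setminus D$, the range of $\opa:L^2(D)\to L^2_{0,1}(D)$ is not closed.
\end{thm}

\begin{proof}
Choose $U$ and $V$ as in $(*)$.

(i) Take $a\in V\setminus D$. By Lemma \ref{approx} with $\Omega=D$, the form $\omega_a$ is in the closure of the range. By Lemma \ref{nonexact} it is not in the range.

(ii) In view of Lemma \ref{top} we may assume that $\ol G=\cb^2\setminus D$. The open set $V$ then meets $\ol G$, so it contains a point $a\in G$. Join $a$ to infinity inside $G$ by a polygonal line $\Gamma$, made of finitely many segments and one half-line. Lemma \ref{approx} applies to the neighborhood $\Omega=\cb^2\setminus\Gamma$ of $\ol D$. It gives functions $u_\nu$, smooth near $\ol D$, such that $\opa u_\nu\to\omega_a$ uniformly on $\ol D$, and hence in $L^2_{0,1}(D)$. So $\omega_a$ is in the closure of the range, and by Lemma \ref{nonexact} it is not in the range.
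\end{proof}

Assertion (i) and the Lipschitz case of (ii) together form Theorem 3.4 of \cite{LS}; assertion (i) is originally due to Trapani (\cite{Tr}, Theorem 2). To restate (ii) in terms of cohomology, recall H\"ormander's theorem that $H^{0,1}_{L^2}(D)=0$ for every bounded pseudoconvex open set $D$ (\cite{Ho}, Theorem 4.4.2). Combined with Lemma \ref{top} and Theorem \ref{main}, it yields

\begin{cor}
Let $D\subset\cb^2$ be a bounded open set with connected complement and continuous boundary. Then $H^{0,1}_{L^2}(D)$ is zero if $D$ is pseudoconvex, and is not Hausdorff otherwise.
\end{cor}

\section{Other function spaces and the boundary condition}

In the proof of Theorem \ref{main} (ii) the approximation holds with all derivatives near $\ol D$, while the limit has no primitive even among distributions. The $L^2$ norm therefore plays no special role.

\begin{prop}\label{spaces}
Let $D$ be as in Theorem \ref{main} (ii). Let $E$ be a vector space of distributions on $D$ and $F$ a topological vector space of $(0,1)$-currents on $D$. Suppose that restriction to $D$ maps $\ci(\cb^2)$ into $E$, and maps $\ci_{0,1}(\cb^2)$ continuously into $F$. Then $F\cap\opa E$ is not closed in $F$.
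\end{prop}

\begin{proof}
Take $a$, $\Omega$ and $u_\nu$ as in the proof of Theorem \ref{main} (ii), and a smooth function $\chi$ with compact support in $\Omega$ which equals $1$ near $\ol D$. Then $\chi u_\nu\in\ci(\cb^2)$, and $\chi\opa u_\nu\to\chi\omega_a$ in $\ci_{0,1}(\cb^2)$. On $D$ the forms $\opa u_\nu$ thus belong to $F\cap\opa E$ and converge in $F$ to $\omega_a$. By Lemma \ref{nonexact}, $\omega_a\notin\opa E$.
\end{proof}

Proposition \ref{spaces} applies to $L^p(D)$ for $1\leq p\leq\infty$, to Sobolev and H\"older spaces, and to $\ci(\ol D)$. For a treatment of $L^p$ spaces by duality, see \cite{La}.

\medskip
Finally, a standard removable singularity argument shows that the additional hypothesis in Theorem \ref{main} (ii) cannot be omitted.

\begin{prop}
Let $B$ be the unit ball of $\cb^2$, let $S=\{(t,0)~|~0\leq t\leq1\}$ and let $D=B\setminus S$. Then $D$ has connected complement and is not pseudoconvex, but $H^{0,1}_{L^2}(D)=0$.
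\end{prop}

\begin{proof}
The complement is connected because $S$ meets $\pa B$. For $-\frac12<t<0$ the discs $\{(t,\zeta)~|~|\zeta|\leq\frac12\}$ lie in $D$ and their boundaries stay in a compact subset of $D$, while their centers tend to $0\in\pa D$ as $t\to0$. By the maximum principle $-\log{\rm dist}(\cdot,\pa D)$ is not plurisubharmonic.

Choose smooth functions $0\leq\chi_\varepsilon\leq1$ which vanish near $S$, equal $1$ outside the $\varepsilon$-neighborhood of $S$, and satisfy $|d\chi_\varepsilon|\leq C/\varepsilon$. That neighborhood has volume $O(\varepsilon^3)$, so $\|d\chi_\varepsilon\|_{L^2}\to0$. If $f\in L^2_{0,1}(D)$ is $\opa$-closed, then $\chi_\varepsilon f\to f$ in $L^2$ on $B$, and $\opa(\chi_\varepsilon f)=\opa\chi_\varepsilon\wedge f\to0$ in $L^1$ on $B$. Hence $f$ is $\opa$-closed on $B$, and H\"ormander's theorem provides $u\in L^2(B)$ with $\opa u=f$.
\end{proof}

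\end{document}
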